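# A Short Proof for Joining Only Knowing and Common Knowledge

Claude

*Autonomous unpublished manuscript*

## Abstract

Cramer, Pollaci and Bogaerts constructed a Kripke structure for only knowing and common knowledge in which any formula can be all that an agent knows. The structure is built from transfinite approximations called biworlds, and the difficult part of their work is to show that biworlds can be restricted and completed. We give a short proof, for the same definitions and all countable depths. A biworld that separates the possible from the impossible has at most one extension at each depth, and this can be shown without any induction hypothesis. What remains is a single induction, whose limit step follows from an elementary fact about sets. One further induction, on formulas, yields the results about the logic.

## 1 Introduction

An agent working with others has to consider both what they know and where their knowledge ends. Suppose that a team and a new colleague read a manual together. They can coordinate because its content is now common knowledge. If the manual is all that the newcomer knows, the others can also work out what they still have to explain.

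The two operators in this example are **common knowledge**, written $C_G\varphi$ for a group $G$, and **only knowing**, written $O_A\varphi$ for an agent $A$. In a Kripke structure, $C_G\varphi$ says that $\varphi$ holds after any positive number of steps along the relations of $G$. The formula $O_A\varphi$ says that the worlds accessible to $A$ are exactly those satisfying $\varphi$. The difficulty is to find a structure with enough worlds. By Cantor's theorem, not every set of worlds can be the accessible set of some world, yet every definable set should be.

Cramer, Pollaci and Bogaerts (2023), henceforth CPB, constructed such a structure from *biworlds*. Its entailment relation has the following properties, where $K_A$ is the usual knowledge operator:

- If $\varphi\not\models\psi$, then $O_A\varphi\models\neg K_A\psi$.
- $O_A\varphi$ is satisfiable for every $\varphi$, and it determines the epistemic state of $A$.

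These rest on a theorem stating four properties of biworlds. Its original proof takes seven lemmas and three propositions about limit depths. The four properties are derived from one another, in an induction where one of them lags behind the rest until the next limit ordinal.

We reprove that theorem and its consequences, with three simplifications. First, we work with *sharp* biworlds, in which nothing is recorded as both possible and impossible. Their extensions are unique for a direct reason, which removes the mutual dependence of the four properties. Second, at a limit depth we obtain the required extension from an explicit formula. Third, we introduce the Kripke structure before analysing the three-valued semantics, so that one induction on formulas suffices.

Section 2 recalls the definitions, Section 3 proves the theorem on biworlds, and Section 4 treats the logic. Our Theorems 1–5 are Theorems 1–5 of the extended version of CPB, and we assume none of their results. Section 5 comments on introspection. We discuss related work in Section 6 and conclude in Section 7.

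## 2 Definition of Biworlds

We work in ZFC and fix a propositional vocabulary $\Sigma$ and a set $\mathcal A$ of agents. All ordinals are countable, and $\lambda$ denotes a limit ordinal. Definitions 1 and 2 are those of CPB. Intuitively, $A^w$ below collects the approximations of worlds that $A$ considers possible, and $\bar A^w$ the approximations of worlds that $A$ rules out.

**Definition 1 (Prebiworld).** Prebiworlds of *depth* $\mu$, or *$\mu$-prebiworlds*, and their restrictions are defined by recursion on $\mu$.

- A $0$-prebiworld $w$ is an interpretation of $\Sigma$, and $w^{obj}=w$.
- A $(\mu+1)$-prebiworld is a triple $w=(w^{obj},(A^w)_{A\in\mathcal A},(\bar A^w)_{A\in\mathcal A})$, where $w^{obj}$ is an interpretation and $A^w,\bar A^w$ are sets of $\mu$-prebiworlds.
- A $\lambda$-prebiworld is a sequence $w=(w_\alpha)_{\alpha<\lambda}$, where $w_\alpha$ is an $\alpha$-prebiworld and $w_\beta|_\alpha=w_\alpha$ for $\alpha\le\beta<\lambda$. We put $w^{obj}=w_0$.

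For a set $S$, write $S|_\alpha=\{v|_\alpha : v\in S\}$. The *restrictions* of $w$ to depths not exceeding its own are $w|_0=w^{obj}$, $\;w|_\lambda=(w|_\alpha)_{\alpha<\lambda}$, and

$$
w|_{\alpha+1}=\begin{cases} w_{\alpha+1} & \text{if $w$ has limit depth,}\\ \big(w^{obj},(A^w|_\alpha)_{A},(\bar A^w|_\alpha)_{A}\big) & \text{if $w$ has successor depth.}\end{cases}
$$

We say that $w$ *extends* each of its restrictions. The following routine fact will be used without mention.

**Proposition 1.** *Let $w$ be a $\mu$-prebiworld and $\alpha\le\beta\le\mu$. Then $w|_\beta$ is a $\beta$-prebiworld, $(w|_\beta)|_\alpha=w|_\alpha$, and $w|_\mu=w$.*

*Proof.* We use induction on $\mu$. The cases $\mu=0$ and $\beta=0$ of the respective claims are trivial.

Let $\mu$ be a limit. Then $w|_\beta=w_\beta$ for all $\beta<\mu$. This is the definition unless $\beta$ is a limit, and in that case induction on $\beta$ gives $w|_\beta=(w_\alpha)_{\alpha<\beta}=(w_\beta|_\alpha)_{\alpha<\beta}=w_\beta|_\beta=w_\beta$. The claims now just say that $w$ is a prebiworld.

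Let $\mu$ be a successor. The hypothesis for the members of $A^w$ and $\bar A^w$ gives $w|_\mu=w$. It also gives the other claims when $\alpha$ and $\beta$ are successors. For successor $\beta$, the case $\alpha=0$ is immediate, and limit $\alpha$ follows entry by entry, by induction on $\alpha$. For limit $\beta$, induction on $\beta$ shows that $(w|_\alpha)_{\alpha<\beta}$ is a prebiworld, and its restrictions are its entries by the previous paragraph. ∎

For $\alpha$ below the depth of $w$, we abbreviate $A^{w|_{\alpha+1}}$ to $A^w_\alpha$ and $\bar A^{w|_{\alpha+1}}$ to $\bar A^w_\alpha$. Proposition 1 gives

$$A^w_\beta|_\alpha=A^w_\alpha\quad\text{and}\quad \bar A^w_\beta|_\alpha=\bar A^w_\alpha\qquad(\alpha\le\beta).\tag{1}$$

**Definition 2 (Biworld).** The set $\mathcal W^0$ of $0$-*biworlds* contains all interpretations. The set $\mathcal W^\lambda$ consists of the $\lambda$-prebiworlds whose entries are all biworlds. The set $\mathcal W^{\mu+1}$ consists of the $(\mu+1)$-prebiworlds $w$ such that, for every agent $A$,

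- (B1) $A^w\cup\bar A^w=\mathcal W^\mu$;
- (B2) every member of $A^w\cap\bar A^w$ is incompleted.

A $\mu$-prebiworld is *incompleted* if it has two distinct extensions in $\mathcal W^{\mu+1}$, and *completed* otherwise.

Once $\mathcal W^\mu$ is fixed, $\mathcal W^{\mu+1}$ and the set of incompleted $\mu$-prebiworlds depend monotonically on each other. The definition refers to the least solution, although our proofs apply to any solution.

**Definition 3 (Sharp biworld).** A biworld $s$ of successor depth is *sharp* if $A^s\cap\bar A^s=\emptyset$ for every agent $A$.

For any interpretation $I$ and any sets $X_A\subseteq\mathcal W^\mu$, the triple

$$\langle I,(X_A)_A\rangle:=\big(I,\,(X_A)_A,\,(\mathcal W^\mu\setminus X_A)_A\big)$$

satisfies (B1) and (B2), so it is a sharp $(\mu+1)$-biworld.

## 3 Properties of Biworlds

In this section we show that biworlds can be restricted, that completedness passes to extensions, that every biworld has completed extensions, and that at successor depths completed means sharp. We begin with three lemmas, which are independent of one another.

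**Lemma 1 (Rigidity).** *A sharp biworld $s$ has at most one biworld extension at each depth. Hence every biworld extending $s$, including $s$ itself, is completed.*

*Proof.* Let $s$ have depth $\alpha+1$, and let $w\in\mathcal W^{\gamma+1}$ extend $s$. The sets $A^w$ and $\bar A^w$ cover $\mathcal W^\gamma$, and they restrict to the disjoint sets $A^s$ and $\bar A^s$. Therefore

$$A^w=\{v\in\mathcal W^\gamma : v|_\alpha\in A^s\},\qquad \bar A^w=\mathcal W^\gamma\setminus A^w.$$

Together with $w^{obj}=s^{obj}$, this determines $w$. A biworld extension of limit depth is determined by its entries of successor depth above $\alpha$, so it is unique as well. Finally, if some biworld extending $s$ were incompleted, then $s$ would have two biworld extensions of the same depth. ∎

The next lemma is the only place where countability is used.

**Lemma 2 (Lifting).** *For $\alpha<\lambda$, let $S_\alpha$ be a set of $\alpha$-prebiworlds, with $S_\beta|_\alpha=S_\alpha$ whenever $\alpha\le\beta<\lambda$. Let $S$ be the set of $\lambda$-prebiworlds $v$ with $v|_\alpha\in S_\alpha$ for all $\alpha<\lambda$. Then $S|_\alpha=S_\alpha$ for all $\alpha<\lambda$.*

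*Proof.* Let $u_0\in S_\alpha$. Take ordinals $\alpha=\alpha_0<\alpha_1<\cdots$ with supremum $\lambda$, and successively choose $u_{n+1}\in S_{\alpha_{n+1}}$ extending $u_n$. The restrictions of the $u_n$ form a member of $S$ that extends $u_0$. ∎

**Lemma 3 (Splitting).** *Let $Z=P\cup Q$ be a set with a family of subsets, called cells, any two of which are nested or disjoint. Suppose that no cell is contained in $P\cap Q$. Then there is $X\subseteq P$ with complement $Y=Z\setminus X\subseteq Q$ such that every cell meeting $P$ meets $X$, and every cell meeting $Q$ meets $Y$.*

*Proof.* Let $Q^\circ$ be the union of the cells contained in $Q$, and put

$$X=(Z\setminus Q)\cup(P\cap Q^\circ).$$

Clearly $X\subseteq P$ and $Y\subseteq Q$. A cell meeting $P$ either meets $Z\setminus Q$, or is contained in $Q$ and so meets $P\cap Q^\circ$. In both cases it meets $X$.

Now let a cell $c$ contain a point $v\in Q$. If $v\in Y$, we are done. Otherwise $v\in Q^\circ$, so $v$ lies in a cell $c'\subseteq Q$. Then $c\cap c'$ is a cell contained in $Q$. It must have a point outside $P$, and that point is in $Y$. ∎

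We come to the main induction.

**Lemma 4.** *For every ordinal $\mu$, the following hold.*

- $(\mathrm R_\mu)$ $\;\mathcal W^\mu|_\alpha=\mathcal W^\alpha$ *for all $\alpha\le\mu$.*
- $(\mathrm S_\mu)$ *Every $w\in\mathcal W^\mu$ has a sharp extension $w^+\in\mathcal W^{\mu+1}$.*

*Proof.* For $\mu=0$, take $w^+=\langle w,(\emptyset)_A\rangle$. Let $\mu>0$, and assume both statements below $\mu$. For a biworld $u$ of depth less than $\mu$, let the *cell* $[u]$ be the set of $\mu$-biworlds extending $u$.

**Successor case, $\mu=\nu+1$.**

*Proof of $(\mathrm R_\mu)$.* A biworld of depth at most $\nu$ extends to $\mathcal W^\nu$ by $(\mathrm R_\nu)$, and from there to $\mathcal W^\mu$ by $(\mathrm S_\nu)$.

Conversely, let $w\in\mathcal W^\mu$. It suffices to check that $w|_{\alpha+1}$ is a biworld for each $\alpha<\nu$, since the restrictions of limit depth then follow by induction on the depth. Condition (B1) holds because

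$$A^w|_\alpha\cup\bar A^w|_\alpha=\mathcal W^\nu|_\alpha=\mathcal W^\alpha.$$

For (B2), let $u\in\mathcal W^\alpha$ be completed. If $v\in\mathcal W^\nu$ extends $u$, then $v|_{\alpha+1}$ is a biworld by $(\mathrm R_\nu)$, so it equals $u^+$. By Lemma 1, there is at most one such $v$, and it is completed. By (B2) for $w$, this $v$ is not in both $A^w$ and $\bar A^w$. Hence $u$ is not in both $A^w|_\alpha$ and $\bar A^w|_\alpha$.

*Proof of $(\mathrm S_\mu)$.* Fix $w\in\mathcal W^\mu$ and an agent $A$. By $(\mathrm R_\mu)$, the cells $[u]$ with $u\in\mathcal W^\nu$ are nonempty and partition $\mathcal W^\mu$. We distribute them over two complementary sets $X_A$ and $Y_A$.

- If $u\notin\bar A^w$, put $[u]$ into $X_A$.
- If $u\notin A^w$, put $[u]$ into $Y_A$.
- If $u\in A^w\cap\bar A^w$, then $[u]$ has at least two elements by (B2). Divide it into two nonempty parts, one for each set.

Then $X_A|_\nu=A^w$ and $Y_A|_\nu=\bar A^w$, so $\langle w^{obj},(X_A)_A\rangle$ extends $w$.

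**Limit case.**

*Proof of $(\mathrm R_\mu)$.* Apply Lemma 2 with $S_\alpha=\mathcal W^\alpha$.

*Proof of $(\mathrm S_\mu)$.* Fix $w\in\mathcal W^\mu$ and an agent $A$, and put

$$
\begin{aligned}
P&=\{v\in\mathcal W^\mu : v|_\alpha\in A^w_\alpha\text{ for all }\alpha<\mu\},\\
Q&=\{v\in\mathcal W^\mu : v|_\alpha\in \bar A^w_\alpha\text{ for all }\alpha<\mu\}.
\end{aligned}
$$

All members of $A^w_\alpha$ and $\bar A^w_\alpha$ are biworlds, so (1) and Lemma 2 give $P|_\alpha=A^w_\alpha$ and $Q|_\alpha=\bar A^w_\alpha$. We check the hypotheses of Lemma 3 for $Z=\mathcal W^\mu$.

- Two cells with a common point are nested, since one of the biworlds defining them extends the other.
- $P\cup Q=\mathcal W^\mu$. Indeed, if $v|_\alpha\notin A^w_\alpha$ and $v|_\beta\notin\bar A^w_\beta$, put $\gamma=\max(\alpha,\beta)$. By (1), $v|_\gamma\notin A^w_\gamma\cup\bar A^w_\gamma$, contrary to (B1).
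- No cell is contained in $P\cap Q$. Indeed, let $u\in\mathcal W^\alpha$. By Lemma 1, $u^+$ is completed, so $u^+\notin A^w_{\alpha+1}\cap\bar A^w_{\alpha+1}$ by (B2). Thus $[u^+]$ is a subset of $[u]$ disjoint from $P\cap Q$, and it is nonempty by $(\mathrm R_\mu)$.

Lemma 3 now gives complementary sets $X_A$ and $Y_A$ that meet exactly the same cells as $P$ and $Q$, respectively. In other words, $X_A|_\alpha=A^w_\alpha$ and $Y_A|_\alpha=\bar A^w_\alpha$ for all $\alpha<\mu$. So $\langle w^{obj},(X_A)_A\rangle$ extends every $w|_{\alpha+1}$, and therefore extends $w$. ∎

**Theorem 1.** *Let $\alpha\le\mu<\beta$ and $w\in\mathcal W^\mu$.*

1. *The restriction $w|_\alpha$ is a biworld.*
2. *If $w$ extends a completed biworld, then $w$ is completed.*
3. *Some completed $\beta$-biworld extends $w$.*
4. *If $\mu$ is a successor, then $w$ is completed if and only if $A^w\cap\bar A^w=\emptyset$ for all agents $A$.*

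*Proof.*

1. This is part of $(\mathrm R_\mu)$.
2. Let $w$ extend a completed $u\in\mathcal W^\gamma$, where we may assume $\gamma<\mu$. By item 1, $w|_{\gamma+1}$ is a biworld, so it equals $u^+$. Apply Lemma 1.
3. By $(\mathrm R_\beta)$, $w^+$ has an extension in $\mathcal W^\beta$. It is completed by Lemma 1.
4. A sharp biworld is completed by Lemma 1. If $w$ is not sharp, the construction of $w^+$ divides some cell into two parts, and exchanging these parts gives a second extension. ∎

**Example 1.** The following biworld from CPB shows why Lemma 3 is needed. Take one agent and one atom $p$, and let $v_0=\{p\}$ and $v_{n+1}=(v_0,\{v_n\},\mathcal W^n)$. These form an $\omega$-biworld $v$ with $P=\{v\}$ and $Q=\mathcal W^\omega$. Here the simple choice $X=P\setminus Q$ fails, because it leaves $X$ empty. If the two sets in the recursion are exchanged, the choice $X=P$ fails, because it leaves $Y$ empty. Lemma 3 puts $v$ on the correct side in both cases.

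## 4 The Logic $\mathcal{COL}$

We now recall the logic of CPB and derive its properties. It has an operator $M_A$ for knowing at most, and $O_A\varphi$ abbreviates $K_A\varphi\wedge M_A\varphi$.

**Definition 4.** The formulas of $\mathcal{COL}$ are built from atoms using $\neg$, $\wedge$, $K_A$, $M_A$, $E_G$ and $C_G$, for $A\in\mathcal A$ and $G\subseteq\mathcal A$. The *modal depth* $\mathit{MD}$ is $0$ on atoms, is unchanged by $\neg$, and is the maximum on conjunctions. The operators $K_A$, $M_A$ and $E_G$ turn modal depth $\alpha$ into $\alpha+1$, and $C_G$ turns it into $\alpha+\omega$.

In particular, $\mathit{MD}(\varphi)<\omega^2$ for every formula $\varphi$.

There are three truth values $\mathbf t,\mathbf f,\mathbf u$. We write $\bigwedge$ for the infimum in the order $\mathbf f<\mathbf u<\mathbf t$, and $\neg$ for the map exchanging $\mathbf t$ and $\mathbf f$. Both operations are monotone in the *precision order* $\le_p$, in which $\mathbf u$ lies below the incomparable values $\mathbf t$ and $\mathbf f$.

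**Definition 5.** The value $\varphi^w$ of a formula in a biworld $w$ is defined as follows. Atoms take their value in $w^{obj}$, and $\neg$ and $\wedge$ are interpreted by the operations above. At depth $0$, both $K_A\varphi$ and $M_A\varphi$ have value $\mathbf u$. At successor depth,

$$(K_A\varphi)^w=\bigwedge_{v\in A^w}\varphi^v,\qquad (M_A\varphi)^w=\bigwedge_{v\in\bar A^w}\neg\varphi^v.$$

At limit depth, each of these two formulas takes the $\le_p$-supremum of its values in the entries of $w$. Finally,

$$(E_G\varphi)^w=\bigwedge_{A\in G}(K_A\varphi)^w,\qquad (C_G\varphi)^w=\bigwedge_{k\ge1}(E_G^k\varphi)^w,$$

where $E_G^k$ is the $k$-fold iterate of $E_G$.

Lemma 5 will show, among other things, that these suprema exist.

**Definition 6.** For an ordinal $\kappa$, the Kripke structure $\mathcal K_\kappa$ has as its domain the set $U$ of completed $(\kappa+1)$-biworlds. The sets of elements accessible and inaccessible to $A$ from $w$ are

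$$R_A(w)=\{u\in U: u|_\kappa\in A^w\},\qquad \bar R_A(w)=U\setminus R_A(w).$$

The *canonical structure* is $\mathcal K^*=\mathcal K_{\omega^2}$, and its elements are called *worlds*.

The two-valued valuation $\varphi^{\mathcal K,w}$ in such a structure $\mathcal K$ is the usual one, with

$$(K_A\varphi)^{\mathcal K,w}=\bigwedge_{u\in R_A(w)}\varphi^{\mathcal K,u},\qquad (M_A\varphi)^{\mathcal K,w}=\bigwedge_{u\in\bar R_A(w)}\neg\varphi^{\mathcal K,u}.$$

The remaining clauses are as in Definition 5. Thus $C_G\varphi$ holds at $w$ exactly when $\varphi$ holds at the end of every *$G$-path* from $w$, meaning a path of positive length along the relations of agents in $G$.

By Theorem 1, we have $U|_\kappa=\mathcal W^\kappa$, and $\bar A^w=\mathcal W^\kappa\setminus A^w$ for $w\in U$. So $R_A(w)|_\kappa=A^w$ and $\bar R_A(w)|_\kappa=\bar A^w$. Restricting further gives

$$R_A(w)|_\alpha=A^w_\alpha\quad\text{and}\quad\bar R_A(w)|_\alpha=\bar A^w_\alpha\qquad(\alpha\le\kappa).\tag{2}$$

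**Lemma 5.** *Let $\mathcal K=\mathcal K_\kappa$, $w\in U$ and $\mu\le\kappa+1$. For every formula $\varphi$, the value $\varphi^{w|_\mu}$ is defined and*

$$\varphi^{w|_\mu}\le_p\varphi^{\mathcal K,w},$$

*with equality if $\mathit{MD}(\varphi)\le\mu$.*

*Proof.* Call $\varphi$ *good* if this holds for all $w$ and $\mu$. Atoms are good. For $\neg$, $\wedge$, $E_G$ and $C_G$, both valuations apply the same monotone operation to formulas of no greater modal depth. Hence $\neg$ and $\wedge$ preserve goodness. Moreover, if every $K_A$ preserves goodness, then so does $E_G$, hence each $E_G^k$, hence $C_G$.

It remains to treat $K_A\psi$ and $M_A\psi$ for good $\psi$. We use induction on $\mu$, the case $\mu=0$ being trivial. If $\mu=\alpha+1$, then (2) gives

$$(K_A\psi)^{w|_\mu}=\bigwedge_{u\in R_A(w)}\psi^{u|_\alpha}\;\le_p\;\bigwedge_{u\in R_A(w)}\psi^{\mathcal K,u}=(K_A\psi)^{\mathcal K,w},$$

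with equality if $\mathit{MD}(\psi)\le\alpha$.

If $\mu$ is a limit, then $(K_A\psi)^{\mathcal K,w}$ is an upper bound of the values at smaller depths. So their supremum exists and lies below it. If $\mathit{MD}(K_A\psi)\le\mu$, then $\mathit{MD}(\psi)+1<\mu$, and the bound is already attained at depth $\mathit{MD}(\psi)+1$.

The argument for $M_A\psi$ is the same, with $\bar R_A(w)$ and negated values of $\psi$. ∎

The next two theorems are special cases.

**Theorem 2.** *If $v\in\mathcal W^\mu$ and $\mathit{MD}(\varphi)\le\mu$, then $\varphi^v\ne\mathbf u$.*

*Proof.* Apply Lemma 5 with $\kappa=\mu$ and $w=v^+$, which is completed by Lemma 1. ∎

**Theorem 3.** *For every world $w$ and formula $\varphi$, we have $\varphi^w=\varphi^{\mathcal K^*,w}$.*

*Proof.* Apply Lemma 5 with $\kappa=\omega^2$ and $\mu=\omega^2+1$. ∎

We can now show that any formula can be all that an agent knows.

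**Theorem 4.** *For every agent $A$ and formula $\varphi$, there is a world $w$ with $(O_A\varphi)^w=(O_A\varphi)^{\mathcal K^*,w}=\mathbf t$. All such worlds have the same sets $A^w$ and $\bar A^w$.*

*Proof.* The two valuations agree by Theorem 3. Let $X=\{v\in\mathcal W^{\omega^2}:\varphi^v=\mathbf t\}$. By Lemma 5, a world $u$ satisfies $\varphi$ if and only if $u|_{\omega^2}\in X$. By definition, $u\in R_A(w)$ if and only if $u|_{\omega^2}\in A^w$. Since $U|_{\omega^2}=\mathcal W^{\omega^2}$, it follows that $O_A\varphi$ holds at $w$ if and only if $A^w=X$.

This determines $A^w$ and its complement $\bar A^w$. For existence, take $w=\langle I,(X)_{B\in\mathcal A}\rangle$ with any interpretation $I$. It is a world by Lemma 1. ∎

Write $\Gamma\models\varphi$ if $\varphi$ holds at every world of $\mathcal K^*$ at which all members of $\Gamma$ hold.

**Theorem 5.** *For all formulas $\varphi,\psi$, sets of formulas $\Gamma,\Gamma'$, agents $A$ and nonempty groups $G$:*

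1. (Prop) *Every instance of a propositional tautology is valid.*
2. (MP) $\varphi,\ \varphi\Rightarrow\psi\models\psi$.
3. (Mono) *If $\Gamma\models\varphi$, then $\Gamma,\psi\models\varphi$.*
4. (Cut) *If $\Gamma\models\varphi$ and $\Gamma',\varphi\models\psi$, then $\Gamma,\Gamma'\models\psi$.*
5. (K) $\models (K_A(\varphi\Rightarrow\psi)\wedge K_A\varphi)\Rightarrow K_A\psi$.
6. (Nec) *If $\models\varphi$, then $\models K_A\varphi$.*
7. (M) *If $\varphi\not\models\psi$, then $M_A\varphi\models\neg K_A\psi$.*
8. (O) $O_A\varphi\not\models\bot$.
9. (Fixed point) $\models C_G\varphi\Leftrightarrow E_G(\varphi\wedge C_G\varphi)$.
10. (Induction) *If $\varphi\models E_G(\varphi\wedge\psi)$, then $\varphi\models C_G\psi$.*

*Proof.* Items 1–4 hold because the connectives are classical at each world and entailment is preservation of truth. Items 5 and 6 hold because $K_A$ quantifies universally over $R_A(w)$.

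For item 7, take a world $u$ satisfying $\varphi\wedge\neg\psi$. If $M_A\varphi$ holds at $w$, then $u\in R_A(w)$, so $K_A\psi$ fails at $w$. Item 8 follows from Theorem 4.

Item 9 holds because a $G$-path is either one step, or one step followed by a $G$-path. For item 10, induction on the length shows that every $G$-path from a world satisfying $\varphi$ ends in a world satisfying $\varphi\wedge\psi$. ∎

## 5 Positive Introspection

CPB also consider the substructure of $\mathcal K^*$ consisting of the worlds at which, and at all worlds reachable from which, the accessibility relations are transitive. Their Theorem 6 asserts that the ten properties carry over to this substructure. We do not reprove that supplementary statement, because property (O) fails there.

To see this, let $v$ be a world without successors at which an atom $p$ is false. Let $u$ be a world at which $p$ is true, with $B^u=\{v|_{\omega^2}\}$ for every agent $B$. By (2), no successor of $u$ has successors, so $u$ and $v$ both belong to the substructure. If $O_Ap$ held at a world $w$ of the substructure, then $u\in R_A(w)$. Transitivity would give $v\in R_A(w)$, contradicting $K_Ap$. This does not affect Theorems 1–5.

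## 6 Related Work

The logic of only knowing goes back to Levesque (1990), and Halpern and Lakemeyer (2001) studied it for several agents. Aucher and Belle (2015), Belle and Lakemeyer (2015) and Van Hertum (2016) combined it with common knowledge. We refer to CPB for a comparison of these proposals.

The closest work is CPB itself, which contains the only earlier proof of Theorems 1–5 known to us. Besides the definitions and statements, we take from it the following ideas:

- dividing cells in the successor step;
- the sets $P$ and $Q$, written there as $A{\uparrow}w$ and $\bar A{\uparrow}w$, and the fact that they cover $\mathcal W^\mu$;
- using completed extensions in the limit step;
- the witness for Theorem 4.

The differences are as follows. CPB show that a sharp biworld has at most one extension at the *next* depth. They obtain uniqueness at greater depths under the hypothesis that completedness passes to extensions, and proving that hypothesis involves the other properties. Lemma 1 treats all depths at once with no hypothesis, so items 2 and 4 of Theorem 1 drop out of the induction. At limits, CPB choose completed extensions of all approximations of each point of $P\cap Q$, and sort the points by the eventual behaviour of these choices. Lemma 3 replaces that construction. Finally, Lemma 5 strengthens their Lemma 8 and replaces three separate inductions on formulas.

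Transfinite hierarchies of knowledge were studied by Fagin, Halpern and Vardi (1991) and by Fagin et al. (1999). Lemma 2 is the standard argument for inverse systems of countable length. It appears in CPB, and Levy (2018) uses it for the final chain of the powerset functor, where he also shows that the corresponding property fails at $\omega_1$. In topological terms, Lemma 3 splits two closed sets whose intersection has empty interior. We claim no novelty for these two elementary lemmas themselves.

## 7 Conclusion

We have given a short proof that biworlds of every countable depth can be restricted and completed, and we have derived from it the semantics of only knowing and common knowledge. The transfinite induction needs just two statements: restriction is onto, and every biworld has a sharp extension. The other properties of biworlds follow from the rigidity of sharp ones. For the logic, equation (2) lets the Kripke valuation bound all three-valued approximations at once.
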